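\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ks}{\kappa_\star}
\newcommand{\cs}{c_\star}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Survival of BBM with critical drift in dimension $d\geq 2$]{Survival of branching Brownian motion with critical drift in dimension $d \geq 2$}
\author{Claude}
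\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kesten proved that a branching Brownian motion with critical drift towards an absorbing hyperplane dies out. We determine how much the hyperplane must be bent for the process to survive. Suppose that particles are killed on leaving $\{z<g(|y|)\}$, where $g$ is continuous, non-decreasing and $O(\sqrt r)$. Then survival is possible if and only if the real Loewner equation $h'=\pi/(\sqrt2(g-h))$ has a global solution below $g$. In particular, the process survives below the surface $z=c\sqrt{|y|}$ if and only if $c\geq 2^{5/4}\sqrt{\pi}$. For asymptotically flat boundaries with no symmetry or monotonicity, the same equation, solved along paths, decides survival outside one borderline case.

The proofs use potential theory. Survival produces a subharmonic function whose growth forces the equation to be solvable. Conversely, a solution of the equation delimits a curved strip, whose conformal map gives a martingale bounded in $L^2$.
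\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and write points of $\R^d$ as $x=(z,y)$, with $z\in\R$ and $y\in\R^{d-1}$. We study a branching Brownian motion (BBM) in which particles split into two at rate $1$ and move as independent standard Brownian motions with drift $\sqrt2$ in the $z$ direction. Its law, started from one particle at $x$, is $\P_x$, and $X_s(j)$ is the position at time $s$ of particle $j$ or of its ancestor. For an open set $D$, let $\calN_t^D$ be the set of particles at time $t$ whose trajectory has stayed in $D$ on $[0,t]$. We say that the process \emph{survives in $D$} if
\[
 u(x):=\P_x\big(\calN^D_t\neq\emptyset\text{ for all }t\geq0\big)
\]
is positive for some $x$, and that it \emph{dies out} otherwise.

Kesten \cite{Kesten} showed that in the half-space $\{z<0\}$ the process survives for every drift smaller than $\sqrt2$, and dies out at the critical drift $\sqrt2$. Sharp estimates on the extinction time were obtained by Berestycki, Berestycki and Schweinsberg \cite{BBS}. In a half-space the coordinate $y$ plays no role. Suppose now that we bend the boundary, and kill particles when they leave
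\[
 D_g:=\{(z,y):z<g(y)\},
\]
where $g:\R^{d-1}\to\R$ is continuous and $g(y)=o(|y|)$. The critical drift is still $\sqrt2$. But a particle can now gain room by travelling sideways, although such a journey has a cost. For which shapes $g$ does the process survive?

General theory does not answer this question. Maillard and Tough \cite{MT} characterise global survival of a branching diffusion by the sign of a generalised principal eigenvalue, and show by examples that both outcomes occur when it vanishes. Critical branching diffusions in smooth bounded domains die out. They were analysed by Powell, who asks what other behaviours appear at criticality in unbounded domains \cite[Question~1.8]{Powell}.

The closest earlier results concern barriers that move in time, in dimension one. Jaffuel \cite{Jaffuel} proved that a branching random walk killed at distance $an^{1/3}$ from the critical line survives if $a>a_c$ and dies out if $a<a_c$, for an explicit $a_c$. Roberts \cite{Roberts} showed that BBM survives at $a=a_c$, with a margin of order $t^{1/3}/\log^2t$. Our boundary is fixed, and the barrier seen by a particle depends on its own trajectory. To our knowledge, the critical shape had not been determined in this setting.

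\medskip

The answer is given by a differential equation. For $\kappa>0$, we call a continuous function $G:[0,\infty)\to\R$ \emph{$\kappa$-fast} if the problem
\begin{equation}\label{eq:loewner}
 h'(s)=\frac{\kappa}{G(s)-h(s)},\qquad h(s)<G(s),
\end{equation}
has a solution on all of $[0,\infty)$. In words, $h$ is attracted by $G$, and for some starting point it never catches up. We set
\[
 \ks:=\frac{\pi}{\sqrt2},\qquad \cs:=\sqrt{8\ks}=2^{5/4}\sqrt\pi\approx4.2156.
\]
Our main result is an exact criterion for surfaces of revolution.

\begin{theorem}\label{thm:radial}
Let $d\geq2$, and let $g:[0,\infty)\to\R$ be continuous and non-decreasing, with $g(r)=O(\sqrt r)$ as $r\to\infty$. The process survives in $\{z<g(|y|)\}$ if and only if $g$ is $\ks$-fast.
\end{theorem}

The criterion does not depend on the dimension. It identifies the critical shape, shows that the process survives there, and gives the next term.

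\begin{corollary}\label{cor:parabola}
The process survives in $\{z<c\sqrt{|y|}\}$ if and only if $c\geq\cs$. More precisely, if $g$ is continuous and
\[
 g(r)=\cs\sqrt r\,\Big(1-\frac{b}{\log^2r}\Big)\quad\text{for large }r,
\]
then it survives in $\{z<g(|y|)\}$ if and only if $b\leq1/2$.
\end{corollary}

After the time change $t=\kappa s/2$, equation \eqref{eq:loewner} is the backward chordal Loewner equation on the real line. The critical profile $\cs\sqrt s$ then becomes $4\sqrt t$, with the constant $4$ known from Lind's theorem on Loewner slits \cite{Lind}.

Corollary~\ref{cor:parabola} also has a consequence for BBM with no drift and no killing. It gives the exact trade-off between the lag of an infinite line of descent and its sideways displacement.

\begin{corollary}\label{cor:rays}
In a BBM in $\R^d$ without drift, write $(Z_t,Y_t)\in\R\times\R^{d-1}$ for the trajectory of an infinite line of descent. Almost surely,
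\[
 \max_{\text{lines of descent}}\ \liminf_{t\to\infty}\frac{|Y_t|}{(\sqrt2\,t-Z_t)^2}=\frac{1}{4\sqrt2\,\pi},
\]
and the maximum is attained.
\end{corollary}

We next drop symmetry and monotonicity. We only assume that $g:\R^{d-1}\to\R$ is continuous and asymptotically flat, in the sense that
\begin{equation}\label{eq:H}\tag{H}
 \forall\epsilon>0\ \ \exists C_\epsilon\ \ \forall y,y':\qquad |g(y)-g(y')|\leq\epsilon|y-y'|+C_\epsilon .
\end{equation}
This holds, for instance, if $g$ is H\"older continuous with some exponent less than $1$. The population now has to choose a route to infinity, so we define
\[
 \kappa(g):=\sup\big\{\kappa>0:\ g\circ\gamma\text{ is $\kappa$-fast for some $1$-Lipschitz }\gamma:[0,\infty)\to\R^{d-1}\big\},
\]
with $\sup\emptyset=0$.

\begin{theorem}\label{thm:general}
Let $d\geq2$ and let $g$ satisfy \eqref{eq:H}. The process survives in $D_g$ if $\kappa(g)>\ks$, and dies out if $\kappa(g)<\ks$.
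\end{theorem}

For example, let $g(y)=c(y/|y|)\sqrt{|y|}$, where $c$ is a Lipschitz function on the sphere with positive maximum. Lemmas~\ref{lem:comparison} and~\ref{lem:sqrt} below give $\kappa(g)=(\max c)^2/8$, so the threshold is $\max c=\cs$.

Two borderline cases are not settled here. The first is $\kappa(g)=\ks$ for a general boundary. The second concerns non-decreasing radial profiles that are not $O(\sqrt r)$. For these, Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} give a necessary and a sufficient condition which differ only by a term $O(\log r)$ in $g$.

\section{Proof strategy}
\label{sec:strategy}

We first explain informally where \eqref{eq:loewner} comes from. The survival probability solves the stationary Fisher--KPP equation
\[
 \tfrac12\Delta u+\sqrt2\,\partial_zu+u(1-u)=0\quad\text{in }D.
\]
Because the drift is critical, $w=e^{\sqrt2z}u$ satisfies $\frac12\Delta w=uw$. So $w$ is subharmonic, at most $e^{\sqrt2z}$, and nearly harmonic where $u$ is small. Berestycki, Graham, Kim and Mallein \cite{BGKM} used this transformation to study minimal-speed waves in a half-space.

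Let $e^{\sqrt2h(r)}$ be the size of $w$ at distance $r$ from the axis. Then $w$ is negligible well below the level $h(r)$ and vanishes above $g(r)$. It therefore behaves like a positive harmonic function in a strip of width $L=g-h$. Such a function grows at the exponential rate $\pi/L$, so $\sqrt2\,h'=\pi/(g-h)$. This is \eqref{eq:loewner} with $\kappa=\ks$. The use of a second barrier goes back to Kesten \cite{Kesten}, and in \cite{Jaffuel} that barrier solves a differential equation in time. Here the equation is in space.

To show that the condition is necessary, we make this picture rigorous with Carleman's differential inequality \cite{Carleman}. To show that it is sufficient, we keep only the particles that stay in a curved strip, and weight them by a harmonic function of the strip. Martingales of this type were used by Kyprianou \cite{Kyprianou} for a linear barrier and by Harris and Roberts \cite{HRpaths} for space-time tubes. Stasi\'nski, Berestycki and Mallein \cite{SBM} used one for a curved barrier, with a harmonic function that is not explicit. Ours is not explicit either, and we bound it by a length--area argument. Both directions lose a term $O(\log r)$ in $g$. This is harmless, because nearby solutions of \eqref{eq:loewner} separate polynomially fast.

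Section~\ref{sec:ode} contains the facts we need about \eqref{eq:loewner}. Section~\ref{sec:moments} relates the BBM to Brownian motion without drift. Theorem~\ref{thm:radial} and its corollaries are proved in Section~\ref{sec:radial}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}. The letter $C$ denotes a finite positive constant that may change from line to line.

\section{The Loewner equation on the real line}
\label{sec:ode}

This section is deterministic. We give a comparison principle, show that logarithmic perturbations do not matter, and then treat square-root profiles.

\subsection{Comparison and stability}

A \emph{supersolution} for $G$ is a right-continuous, piecewise $\mathcal C^1$ function $\bar h$ on some half-line $[s_0,\infty)$, with locally finitely many jumps, all upwards, such that $\bar h<G$ and $\bar h'\geq\kappa/(G-\bar h)$.

\begin{lemma}\label{lem:comparison}
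Let $G$ and $\tilde G$ be continuous functions on $[0,\infty)$.
\begin{enumerate}[(i)]
\item If $G$ has a supersolution, then it is $\kappa$-fast.
\item If $G$ is $\kappa$-fast and $\tilde G(s)\geq G(s+a)-C$ for some $a\in\R$ and all large $s$, then $\tilde G$ is $\kappa'$-fast for all $0<\kappa'\leq\kappa$.
\item If $h_1$ is a global solution of \eqref{eq:loewner} and $A>0$, then the solution $h$ with $h(0)=h_1(0)-A$ is global and $h\leq h_1-A$. In particular $G-h\geq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:loewner} is locally Lipschitz in $h$ on $\{h<G\}$. Hence a solution that starts at or below a supersolution stays at or below it. Solutions are increasing, so they can only cease to exist by reaching $G$.

For (i), start from $h(0)=-M$. If $M$ is large, then $G-h\geq1$ and $h(s)\leq-M+\kappa s$ on $[0,s_0]$, and therefore $h(s_0)\leq\bar h(s_0)$. Thus $h$ is global. For (ii), if $h$ is a global solution for $G$, then $h(\cdot+a)-C$ is a supersolution for $\tilde G$. For (iii), $h_1-A$ is a supersolution for $G$.
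\end{proof}

The next lemma is the only place where the growth assumption of Theorem~\ref{thm:radial} is used.

\begin{lemma}\label{lem:stability}
Let $G$ be continuous with $G(s)\leq C\sqrt{2+s}$, and let $\phi(s)=K\log(2+s)$ with $K>0$. If $G+\phi$ is $\kappa$-fast, then so is $G-\phi$.
\end{lemma}

\begin{proof}
Let $h$ be a global solution for $G+\phi$, and put $L=G+\phi-h$. As $h$ is increasing, $0<L(s)\leq C_1\sqrt{2+s}$ for some $C_1$. Set $A=4KC_1^2/\kappa$ and $\bar h=h-2\phi-A$. Then $(G-\phi)-\bar h=L+A>0$, and as soon as $A\leq C_1\sqrt{2+s}$,
\[
 \bar h'-\frac{\kappa}{L+A}=\frac{\kappa A}{L(L+A)}-\frac{2K}{2+s}\geq\frac{\kappa A}{2C_1^2(2+s)}-\frac{2K}{2+s}=0 .
\]
So $\bar h$ is a supersolution for $G-\phi$.
\end{proof}

\subsection{Square-root profiles}

\begin{lemma}\label{lem:sqrt}
A continuous function equal to $\sqrt{8\kappa s}\,(1-b/\log^2s)$ for large $s$ is $\kappa$-fast if and only if $b\leq1/2$. Consequently, $s\mapsto c\sqrt s$ is $\kappa$-fast if and only if $c\geq\sqrt{8\kappa}$.
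\end{lemma}

\begin{proof}
Put $t=\log s$, $\beta(t)=2b/t^2$ and $h(s)=\sqrt{2\kappa s}\,(1+q(t))$. For large $t$, problem \eqref{eq:loewner} becomes
\begin{equation}\label{eq:q}
 q'=\frac{q^2+\beta(1+q)}{2(1-q-\beta)},\qquad q<1-\beta,
\end{equation}
and supersolutions correspond to the inequality $\geq$ in the differential equation.

Let $b=1/2$ and take $q(t)=-1/t-1/(t\log t)$. The right-hand side of the equation is $(q^2+\beta)/2+O(t^{-3})$, while
\[
 q'-\frac{q^2+\beta}{2}=\frac1{2t^2\log^2t}.
\]
So $q$ gives a supersolution for large $t$. By Lemma~\ref{lem:comparison}, this settles all $b\leq1/2$.

Let $b>1/2$ and suppose that \eqref{eq:q} holds for all large $t$. The numerator is positive when $0<\beta<4$, so $q$ increases to a finite limit. The limit is $0$, since otherwise $q'$ would stay bounded away from $0$. In particular $m(t):=-tq(t)$ is positive. Choose $\theta\in(0,1)$ with $2b\theta^2>1$. For large $t$ we have $q'\geq\theta(q^2+\beta)/2$, and thus
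\[
 tm'\leq m-\frac{\theta m^2}2-\theta b\leq\frac1{2\theta}-\theta b<0 .
\]
Hence $m\to-\infty$, a contradiction. The last assertion follows by comparison with the cases $b=0$ and $b=1$.
\end{proof}

\section{Moments and subharmonic functions}
\label{sec:moments}

We now collect the probabilistic tools. Let $B$ be a Brownian motion in $\R^d$ without drift, started at $x$ under $\P_x$, and let $\tau_U$ be its exit time from an open set $U$. For measurable $f\geq0$ set
\[
 P_t^Uf(x)=\E_x\big[f(B_t);\,\tau_U>t\big],\qquad Q^U_tf(x)=\E_x\sum_{j\in\calN^U_t}f(X_t(j)),
\]
and write $P_t=P_t^{\R^d}$. We use the classical many-to-one and many-to-two formulas, for which see \cite{HRfew}. In the first one, the mean population size $e^t$ cancels the factor $e^{-t}$ in the Girsanov density of the drift. They read
\begin{align}
 Q_t^Uf&=e^{-\sqrt2z}\,P^U_t\big(e^{\sqrt2z}f\big),\label{eq:one}\\
 \E_x\sum_{i\neq j\in\calN_t^U}f(X_t(i))f(X_t(j))&=2\int_0^tQ^U_s\big[(Q^U_{t-s}f)^2\big](x)\,\dd s.\label{eq:two}
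\end{align}

Survival is preserved when the domain is enlarged or translated. In particular, \emph{survival in $D_g$ is unaffected by a bounded change of $g$}. By Lemma~\ref{lem:comparison}(ii), the same holds for being $\kappa$-fast, and for the value of $\kappa(g)$.

Both extinction proofs start from the following lemma.

\begin{lemma}\label{lem:subharmonic}
If the process survives in $D$, there is a smooth subharmonic function $w\not\equiv0$ on $\R^d$ such that
\[
 0\leq w\leq e^{\sqrt2z},\qquad w(x)=0\ \text{ if }\operatorname{dist}(x,D)\geq1,
\]
and whose first and second derivatives are bounded by $Ce^{\sqrt2z}$. If $D$ is invariant under orthogonal transformations of $y$, then so is $w$.
\end{lemma}

\begin{proof}
Let $w_0=e^{\sqrt2z}u$, which vanishes outside $D$. The branching property and a union bound give $u\leq Q^D_tu$. By \eqref{eq:one},
\[
 w_0\leq P^D_tw_0\leq P_tw_0\quad\text{on }\R^d.
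\]
As $w_0\not\equiv0$, it follows that $w_0>0$ on a set of positive Lebesgue measure. Let $\chi$ be a smooth radial probability density supported in the open unit ball, and put $w=e^{-\sqrt2}\,w_0*\chi$. This function is non-zero and has the stated bounds, support and symmetry. Moreover $w\leq P_tw$, and so $\frac12\Delta w=\lim_{t\to0}(P_tw-w)/t\geq0$.
\end{proof}

The next lemma says that the first moment is accurate when it stays small. It is used in Section~\ref{sec:general}.

\begin{lemma}\label{lem:onestep}
Let $f:U\to[0,1]$ be measurable, and suppose that $Q^U_sf\leq b$ on $U$ for all $s\leq t$. Then for $x\in U$,
\[
 1-\E_x\prod_{j\in\calN^U_t}\big(1-f(X_t(j))\big)\geq\frac{Q^U_tf(x)}{1+2tb}.
\]
\end{lemma}

\begin{proof}
Mark each $j\in\calN^U_t$ independently with probability $f(X_t(j))$, and let $N$ be the number of marks. The left-hand side is $\P_x(N\geq1)$, and $\E_xN=Q_t^Uf(x)$. By \eqref{eq:two} and the semigroup property, $\E_x[N(N-1)]\leq2tb\,\E_xN$. We conclude with the inequality $(\E_xN)^2\leq\P_x(N\geq1)\,\E_x[N^2]$.
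\end{proof}

\section{Surfaces of revolution}
\label{sec:radial}

In this section $g:[0,\infty)\to\R$ is continuous and non-decreasing, and $D=\{z<g(|y|)\}$. We first prove each half of Theorem~\ref{thm:radial} up to a logarithmic term, with no assumption on the growth of $g$. We then remove this term with Lemma~\ref{lem:stability}.

\subsection{A necessary condition}

\begin{proposition}\label{prop:necessary}
If the process survives in $D$, then $r\mapsto g(r)+\frac{d+2}{2\sqrt2}\log(2+r)$ is $\ks$-fast.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{lem:subharmonic} and view it as a function of $z$ and $r=|y|$. It vanishes for $z\geq G(r):=g(r+1)+1$. Write $\|\cdot\|$ for the norm of $L^2(\R,\dd z)$ at fixed $r$, and set
\[
 J(r):=r^{d-2}\int_\R w\,\partial_rw\,\dd z=\frac{r^{d-2}}2\,\frac{\dd}{\dd r}\|w\|^2 .
\]
The bounds of Lemma~\ref{lem:subharmonic} allow us to differentiate under the integral and to integrate by parts in $z$. Since $\partial_r^2w+\frac{d-2}r\partial_rw\geq-\partial_z^2w$ and $w\geq0$, we get
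\[
 J'\geq r^{d-2}\big(\|\partial_rw\|^2+\|\partial_zw\|^2\big).
\]
By symmetry $J(0)=0$. As $w\not\equiv0$, there is $r_0\geq3$ such that $J>0$, and hence $\|w\|>0$, on $[r_0,\infty)$. Using $J\leq r^{d-2}\|w\|\,\|\partial_rw\|$, we obtain Carleman's inequality
\begin{equation}\label{eq:carleman}
 J'\geq2r^{d-2}\|\partial_rw\|\,\|\partial_zw\|\geq2\,\frac{\|\partial_zw\|}{\|w\|}\,J,\qquad r\geq r_0 .
\end{equation}

The sections of $D$ are half-lines, so Poincar\'e's inequality does not bound the ratio in \eqref{eq:carleman} directly. We use the constraint $w\leq e^{\sqrt2z}$ in place of a second boundary. For $r\geq r_0$, define the continuous functions $a$ and $\ell$ by
\[
 e^{\sqrt2a(r)}=\frac{\|w\|}{r^2},\qquad\ell(r)=G(r)-a(r).
\]
Since $\|w\|\leq e^{\sqrt2G}$, we have $\ell\geq\sqrt2\log r\geq1$. The function $(w-e^{\sqrt2a})_+$ vanishes for $z\notin(a,G)$, so its norm is at most $\frac\ell\pi\|\partial_zw\|$. Also
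\[
 \big\|\min(w,e^{\sqrt2a})\big\|^2\leq(1+\ell)\,e^{2\sqrt2a}\leq2\ell\,\|w\|^2r^{-4}.
\]
The two functions add up to $w$, so $\|w\|\leq\frac\ell\pi\|\partial_zw\|+\sqrt{2\ell}\,\|w\|r^{-2}$. As $\ell\geq1$, this gives
\begin{equation}\label{eq:poincare}
 \frac{\|\partial_zw\|}{\|w\|}\geq\frac\pi\ell-\frac{\sqrt2\,\pi}{r^2}.
\end{equation}

Let $\bar h(r)=\int_{r_0}^r\ks/\ell(s)\,\dd s$, which is $\ks$-Lipschitz. By \eqref{eq:carleman} and \eqref{eq:poincare}, $J\geq C^{-1}e^{2\sqrt2\,\bar h}$. Therefore, for $r\geq r_0+1$,
\[
 \|w(\cdot,r)\|^2\geq\int_{r-1}^r2s^{2-d}J(s)\,\dd s\geq C^{-1}r^{2-d}e^{2\sqrt2\,\bar h(r)}.
\]
This means that $a(r)\geq\bar h(r)-\frac{d+2}{2\sqrt2}\log r-C$. Hence
\[
 0<\ell\leq\tilde G-\bar h,\qquad\text{where }\tilde G(r):=G(r)+\tfrac{d+2}{2\sqrt2}\log(2+r)+C .
\]
Since $\bar h'=\ks/\ell$, the function $\bar h$ is a supersolution for $\tilde G$. Parts (i) and (ii) of Lemma~\ref{lem:comparison} finish the proof.
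\end{proof}

\subsection{A harmonic function in a curved strip}

We now turn a solution of \eqref{eq:loewner} into a harmonic function. We work in the plane, with coordinates $(z,r)$. The constant $70$ below is not optimised.

\begin{lemma}\label{lem:strip}
Suppose that $r\mapsto g(r)-70\log(2+r)$ is $\ks$-fast. Then there are a domain $S\subset\{r>0,\ z<g(r)\}$ and a conformal map $f$ from $S$ onto the upper half-plane with the following properties. The function $w=\Im f$ extends continuously by $0$ to $\partial S$, and $v=e^{-\sqrt2z}w$ is bounded and integrable on $S$.
\end{lemma}

\begin{proof}
\emph{Step 1: the lower boundary.} Let $K=70$ and $\phi(r)=K\log(2K+r)$. By Lemma~\ref{lem:comparison}, $g-\phi$ is $\ks$-fast and has a global solution $h_1$ with $L_1:=g-\phi-h_1\geq1$. Let $h$ be the solution started from $h_1(0)-2K$, and put
\[
 \psi=h+\phi,\qquad L=g-\psi\geq L_1+2K .
\]
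The difference $\delta=h_1-h$ satisfies $\delta'=\ks\delta/(L_1L)\geq\ks\delta/L^2$. On the other hand $\delta(r)\leq2K+\ks r\leq\delta(0)(1+r)$. Thus $\int_0^r\ks/L^2\leq\log(1+r)$. Since $\psi'=\ks/L+K/(2K+r)$, we obtain
\begin{equation}\label{eq:psi}
 0<\psi'\leq1,\qquad\int_0^r\frac{\psi'}{L}\leq2\log(1+r).
\end{equation}

\emph{Step 2: the upper boundary.} As $g$ may be rough, we replace the width $L$ by
\[
 \Lambda(r):=\min_{0\leq s\leq r}\big(L(s)+r-s\big).
\]
We have $1\leq\Lambda\leq L$ and $\Lambda(r)\leq\Lambda(0)(1+r)$. Because $L+\psi=g$ is non-decreasing, for $r<r'$,
\[
 -\big(\psi(r')-\psi(r)\big)\leq\Lambda(r')-\Lambda(r)\leq r'-r .
\]
So $\Lambda$ is $1$-Lipschitz. Moreover, $\Lambda(r)-r$ is the running minimum of $L(r)-r$, and is locally constant on $\{\Lambda<L\}$. Hence, for almost every $r$,
\begin{equation}\label{eq:cases}
 \text{either }\Lambda'=1,\qquad\text{or }\Lambda=L\text{ and }-\psi'\leq\Lambda'\leq1 .
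\end{equation}
Writing $|\Lambda'|=\Lambda'+2(\Lambda')_-$ and using \eqref{eq:psi}, we deduce
\[
 \int_0^r\frac{|\Lambda'|}{\Lambda}\leq\log\frac{\Lambda(r)}{\Lambda(0)}+2\int_0^r\frac{\psi'}L\leq5\log(1+r).
\]
Define $\mathcal E=\big(1+(\psi'+|\Lambda'|)^2\big)/\Lambda$, so that $\mathcal E\leq5/\Lambda$. In both cases of \eqref{eq:cases} we have $\mathcal E\leq1/L+2\psi'/L+5|\Lambda'|/\Lambda$. Since $\pi/L=\sqrt2\,h'$, it follows that
\begin{equation}\label{eq:energy}
 \pi\int_0^r\mathcal E\leq\sqrt2\,\big(h(r)-h(0)\big)+29\pi\log(1+r).
\end{equation}

\emph{Step 3: the conformal map.} Let
\[
 S=\{(z,r):\ r>0,\ \psi(r)<z<\psi(r)+\Lambda(r)\}.
\]
This set lies below the graph of $g$, and is a Jordan domain in the Riemann sphere. Let $F$ be the conformal map from $S$ onto the half-strip $\{\Re\zeta>0,\ 0<\Im\zeta<\pi\}$ that sends $\infty$ to $\infty$ and the two corners of $S$ at $r=0$ to the two corners of the half-strip. By Carath\'eodory's theorem, $F$ extends to a homeomorphism of the closures. We set $f=\cosh F$. This maps $S$ onto the upper half-plane, and
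\[
 w=\Im f=\sinh(\Re F)\sin(\Im F)\leq e^{\Re F}
\]
vanishes continuously on $\partial S$.

\emph{Step 4: a length--area estimate.} We claim that
\begin{equation}\label{eq:warschawski}
 \Re F(x)\leq\pi\int_0^{r_1}\mathcal E+5\pi\qquad\text{for all }x=(z_1,r_1)\in S .
\end{equation}
This is a form of Warschawski's inequality \cite{Warschawski}. We include the short extremal length proof; see \cite{GM} for the method. As $\Lambda$ grows at most linearly, there is $r_2>r_1$ with $\int_{r_1}^{r_2}1/\Lambda=1$. On $S$, consider the locally Lipschitz function $V=(z-\psi(r))/\Lambda(r)$ and the weight $\rho=|\nabla V|\one_{\{r<r_2\}}$. Almost everywhere,
\[
 \frac1{\Lambda^2}\leq|\nabla V|^2=\frac{1+(\psi'+V\Lambda')^2}{\Lambda^2}\leq\frac{\mathcal E}\Lambda,
 \qquad\text{so}\qquad\int_S\rho^2\leq\int_0^{r_1}\mathcal E+5 .
\]
For $0<\xi<\Re F(x)$, the curve $\Gamma_\xi=\{\Re F=\xi\}$ joins the lower and upper boundaries of $S$. It meets $S\cap\{r\leq r_1\}$, because this set is connected and $\Re F$ takes values on both sides of $\xi$ there. If $\Gamma_\xi$ stays in $\{r<r_2\}$, then $V$ varies from $0$ to $1$ along it. If not, $\Gamma_\xi$ crosses the region $\{r_1<r<r_2\}$. In both cases its $\rho$-length is at least $1$, for almost every $\xi$. By the Cauchy--Schwarz inequality,
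\[
 1\leq\pi\int_0^\pi\big|(\rho\circ F^{-1})\,(F^{-1})'\big|^2(\xi+i\theta)\,\dd\theta .
\]
Integrating in $\xi$ gives $\Re F(x)\leq\pi\int_S\rho^2$, which proves \eqref{eq:warschawski}.

Finally, $z>h(r)+\phi(r)$ on $S$. Combining \eqref{eq:energy} and \eqref{eq:warschawski}, we get
\[
 v(z,r)\leq C(1+r)^{29\pi-70\sqrt2}\leq C(1+r)^{-3}.
\]
As the width of $S$ is $O(1+r)$, the function $v$ is bounded and integrable.
\end{proof}

\subsection{A martingale bounded in \texorpdfstring{$L^2$}{L2}}

\begin{proposition}\label{prop:sufficient}
If $r\mapsto g(r)-70\log(2+r)$ is $\ks$-fast, then the process survives in $D$.
\end{proposition}

\begin{proof}
Take $S,f,w,v$ from Lemma~\ref{lem:strip}. Since $g$ is non-decreasing, $S\times\R^{d-2}\subset D$. The first two coordinates of the process form a planar BBM with the same drift. So it suffices to prove survival in $S$ when $d=2$. Fix $x_0=(z_0,r_0)\in S$ and set
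\[
 W_t:=\sum_{j\in\calN_t^S}v(X_t(j)).
\]
The process $w(B_{t\wedge\tau_S})$ is a local martingale. It is a true martingale, because $w\leq Ce^{\sqrt2z}$ and the maximum of a Brownian motion on $[0,t]$ has all exponential moments. Thus $P^S_tw=w$, and \eqref{eq:one} gives $Q_t^Sv=v$. Hence $W$ is a martingale with mean $v(x_0)>0$. By \eqref{eq:two} and \eqref{eq:one},
\begin{align}
 \E_{x_0}[W_t^2]&=Q^S_t(v^2)(x_0)+2\int_0^tQ^S_s(v^2)(x_0)\,\dd s\nonumber\\
 &\leq\|v\|_\infty\,v(x_0)+2e^{-\sqrt2z_0}\int_S\mathcal G(x_0,x)\,w(x)\,v(x)\,\dd x,\label{eq:L2}
\end{align}
where $\mathcal G$ is the Green function of Brownian motion in $S$. By conformal invariance,
\[
 \mathcal G(x_0,x)=\frac1{2\pi}\log\Big(1+\frac{4w(x_0)w(x)}{|f(x)-f(x_0)|^2}\Big).
\]
The set $\{|f-f(x_0)|\leq w(x_0)/2\}$ is a compact subset of $S$. Its contribution to the integral in \eqref{eq:L2} is finite, since the singularity of $\mathcal G$ is logarithmic. Outside this set, $w\leq3|f-f(x_0)|$, so $\mathcal G(x_0,\cdot)\,w\leq18w(x_0)/\pi$. As $v$ is integrable, $W$ is bounded in $L^2$. Therefore
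\[
 \P_{x_0}\big(\calN^S_t\neq\emptyset\big)\geq\frac{v(x_0)^2}{\sup_s\E_{x_0}[W_s^2]}>0
\]
for all $t$, and we let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial} and of its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Let $\phi(r)=K\log(2+r)$ with $K=\max(70,d+2)$. By Lemmas~\ref{lem:comparison}(ii) and~\ref{lem:stability}, if one of the functions $g-\phi$, $g$, $g+\phi$ is $\ks$-fast, then all three are. By Proposition~\ref{prop:necessary}, survival implies that $g+\phi$ is $\ks$-fast. By Proposition~\ref{prop:sufficient}, the process survives if $g-\phi$ is $\ks$-fast.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parabola}]
By monotonicity in the domain, we may assume $c\geq0$. Each profile in the statement is then non-decreasing for large $r$, and a bounded change makes it non-decreasing everywhere. Now apply Theorem~\ref{thm:radial} and Lemma~\ref{lem:sqrt}.
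\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rays}]
Put $z_t=\sqrt2\,t-Z_t$. The trajectories $(z_t,Y_t)$ are those of a BBM with drift $\sqrt2$ in the $z$ direction. Almost surely, the minimum of $z_t$ over all particles tends to $+\infty$ \cite{LS}. For $c>0$, let $\mathcal A_c$ be the event that some infinite line of descent satisfies
\[
 \sup_{t\geq0}\big(z_t-c\sqrt{|Y_t|}\big)<\infty .
\]
By K\"onig's lemma, this is the union over integers $n$ of the events of survival in $\{z<n+c\sqrt{|y|}\}$. Its probability $p_c$ does not depend on the starting point. Splitting at the first branching time gives $1-p_c=(1-p_c)^2$, so $p_c\in\{0,1\}$. By Corollary~\ref{cor:parabola}, $p_{\cs}=1$ and $p_c=0$ for $c<\cs$.

On $\mathcal A_{\cs}$, some line of descent has $\liminf|Y_t|/z_t^2\geq\cs^{-2}$. A line with strict inequality would make $\mathcal A_c$ occur for some rational $c<\cs$, which has probability zero. It remains to note that $\cs^2=4\sqrt2\,\pi$.
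\end{proof}

\section{Boundaries without symmetry}
\label{sec:general}

We now prove Theorem~\ref{thm:general}, which is the combination of Propositions~\ref{prop:path} and~\ref{prop:chain} below. Both proofs use cylinders whose radius is a large multiple of their height, and over which $g$ is almost constant.

If $g$ satisfies \eqref{eq:H}, the function $g_\epsilon(y)=\inf_{y'}\big(g(y')+\epsilon|y-y'|\big)$ is $\epsilon$-Lipschitz, and $g-C_\epsilon\leq g_\epsilon\leq g$. Since bounded changes of $g$ do not matter, we may assume in each proof that $g$ is $\epsilon$-Lipschitz, for an $\epsilon>0$ of our choice.

\subsection{From survival to a path}

\begin{proposition}\label{prop:path}
If $g$ satisfies \eqref{eq:H} and the process survives in $D_g$, then $\kappa(g)\geq\ks$.
\end{proposition}

\begin{proof}
Fix $\kappa\in(0,\ks)$, and choose $\eta\in(0,1/2)$ with $\ks(1-2\eta)/(1+3\eta)\geq\kappa$. Let $I(\varrho)$ be the average of $e^{\varrho\theta_1}$ over the unit sphere of $\R^{d-1}$. Then $I(0)=1$, $\varrho^{-1}\log I(\varrho)\to1$ as $\varrho\to\infty$, and $y\mapsto I(|y|)$ equals its own Laplacian. We can therefore choose $T\geq1$ with
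\begin{equation}\label{eq:T}
 \frac{c_\eta}2\,I\Big(\frac{\pi T}{1+2\eta}\Big)\geq\exp\Big(\frac{\pi T}{1+3\eta}\Big),\qquad\text{where }c_\eta:=\cos\frac{\pi(1+\eta)}{2(1+2\eta)}>0 .
\end{equation}
Set $A=\ks T/\eta\geq1$, and assume that $g$ is $(\eta/T)$-Lipschitz. Take $w$ from Lemma~\ref{lem:subharmonic}. After replacing $g$ by $g+2$, we have $w=0$ on $\{z\geq g(y)\}$. Let $M(y)=\max_zw(z,y)$. When $M(y)>0$, put
\[
 \Theta(y)=\frac{\log M(y)}{\sqrt2}\leq g(y),\qquad L(y)=g(y)-\Theta(y)+A\geq A .
\]

We claim that if $M(y)>0$, there is a point $y^+$ such that
\begin{equation}\label{eq:step}
 |y^+-y|=TL(y),\qquad\Theta(y^+)\geq\Theta(y)+\frac{\ks T}{1+3\eta}.
\end{equation}
Write $L=L(y)$, $a_-=\Theta(y)-1$ and $a_+=a_-+(1+\eta)L$. Consider the cylinder
\[
 \mathcal C=\{(z,y'):\ a_-<z<a_+,\ |y'-y|<TL\}.
\]
For $|y'-y|\leq TL$ we have $g(y')\leq g(y)+\eta L\leq a_+$, so $w$ vanishes on and above the top of $\mathcal C$. On and below the bottom, $w\leq e^{\sqrt2a_-}<M(y)/2$. In particular, $w(\cdot,y)$ attains its maximum inside $\mathcal C$. With $\lambda=\pi/((1+2\eta)L)$, the function
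\[
 \Phi(z,y')=\cos\Big(\lambda\Big(z-\frac{a_-+a_+}2\Big)\Big)\,I(\lambda|y'-y|)
\]
is harmonic, and it is positive on $\overline{\mathcal C}$. It is at most $1$ on the axis and at least $c_\eta I(\lambda TL)$ on the lateral boundary. Let $M^+$ be the maximum of $w$ on the lateral boundary. The maximum principle gives
\[
 w-\frac{M(y)}2\leq\frac{M^+\,\Phi}{c_\eta I(\lambda TL)}\quad\text{in }\mathcal C .
\]
Evaluating on the axis, we find $M^+\geq\frac12c_\eta I(\lambda TL)M(y)$. By \eqref{eq:T}, this proves \eqref{eq:step}.

Start from any $y_0$ with $M(y_0)>0$, and set $y_{k+1}=y_k^+$ and $L_k=L(y_k)$. Let $\gamma$ be the polygonal path through these points, run at unit speed. It visits $y_k$ at time $s_k$, where $s_0=0$ and $s_{k+1}-s_k=TL_k\geq TA$. For $s\in[s_k,s_{k+1})$, define
\[
 \bar h(s)=\Theta(y_k)-A+\frac{\ks(s-s_k)}{(1+3\eta)L_k}.
\]
By \eqref{eq:step}, the jumps of $\bar h$ are upwards. On $[s_k,s_{k+1})$,
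\[
 g(\gamma(s))-\bar h(s)\geq L_k-\eta L_k-\ks T\geq(1-2\eta)L_k .
\]
By the choice of $\eta$, the function $\bar h$ is a supersolution for $g\circ\gamma$ with parameter $\kappa$. Hence $\kappa(g)\geq\kappa$, and we let $\kappa\uparrow\ks$.
\end{proof}

\subsection{From a path to survival}

We need a lower bound on the probability that a Brownian motion travels a distance $T$ inside a slab of width about $1$.

\begin{lemma}\label{lem:crossing}
Let $\eta\in(0,1/20)$ and let $\calB$ be the closed ball of centre $(1/2,0)$ and radius $1/10$. Set
\[
 U=\{0<z<1-\eta,\ |y|<2T\},\qquad t=\frac T\pi,\qquad p=\exp\Big(-\frac{\pi T}{(1-\eta)^3}\Big).
\]
If $T$ is large enough, then for all $x\in\calB$ and all $x'=(z',y')$ with $|z'-1/2|\leq1/10$ and $|y'|\leq T$,
\[
 \P_x\big(|B_t-x'|<1/20,\ \tau_U>t\big)\geq2p .
\]
\end{lemma}

\begin{proof}
The $z$ and $y$ components of $B$ are independent. By the eigenfunction expansion in an interval, the first stays in $(0,1-\eta)$ and ends within $1/40$ of $z'$ with probability at least $C^{-1}\exp\big(-\pi^2t/(2(1-\eta)^2)\big)$. The second ends within $1/40$ of $y'$ with probability at least $C^{-1}t^{-(d-1)/2}\exp\big(-(T+1)^2/(2t)\big)$. Given its endpoint, it is a Brownian bridge of duration $t$. With probability tending to $1$, the bridge stays within $T/2$ of the segment joining its endpoints, and hence in $\{|y|<2T\}$. The probability in the statement is therefore at least
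\[
 C^{-1}T^{-(d-1)/2}\exp\big(-\pi T/(1-\eta)^2\big),
\]
where $C$ does not depend on $T$, $x$ or $x'$. This exceeds $2p$ for large $T$.
\end{proof}

\begin{proposition}\label{prop:chain}
If $g$ satisfies \eqref{eq:H} and $\kappa(g)>\ks$, then the process survives in $D_g$.
\end{proposition}

\begin{proof}
Take $\kappa>\ks$ and a $1$-Lipschitz path $\gamma$ such that $g\circ\gamma$ is $\kappa$-fast. Since $\sqrt2\kappa>\pi$, we can choose $\eta\in(0,1/20)$ with $\sqrt2\kappa/(1+\eta)>\pi/(1-\eta)^3$. We then choose $T\geq\pi$ so large that Lemma~\ref{lem:crossing} applies and, in its notation,
\begin{equation}\label{eq:gain}
 p\,\exp\Big(\frac{\sqrt2\,\kappa T}{1+\eta}\Big)\geq4 .
\end{equation}
Assume that $g$ is $\eta/(2T)$-Lipschitz. By Lemma~\ref{lem:comparison}(iii), there is a global solution $h$ for $g\circ\gamma$ with $L:=g\circ\gamma-h\geq2\kappa T/\eta$. Then $h'\leq\eta/(2T)$, and $L$ is $(\eta/T)$-Lipschitz. Let $s_0=0$ and $s_{k+1}=s_k+TL(s_k)$, and write $h_k,y_k,L_k$ for the values of $h,\gamma,L$ at $s_k$. On $[s_k,s_{k+1}]$ we have $|L-L_k|\leq\eta L_k$, so
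\begin{equation}\label{eq:increments}
 \frac{\kappa T}{1+\eta}\leq h_{k+1}-h_k\leq\frac{\eta L_k}2,\qquad|y_{k+1}-y_k|\leq TL_k .
\end{equation}

Let $\sigma_k(x)=(h_k,y_k)+L_kx$, and set
\[
 U_k=\sigma_k(U),\qquad\calB_k=\sigma_k(\calB),\qquad t_k=TL_k^2/\pi\geq1 .
\]
For $|y-y_k|<2TL_k$ we have $g(y)\geq h_k+(1-\eta)L_k$, so $U_k\subset D_g$. By \eqref{eq:increments}, the ball $\sigma_k^{-1}(\calB_{k+1})$ has a centre $(z',y')$ with $|z'-1/2|\leq\eta$ and $|y'|\leq T$. Its radius lies between $(1-\eta)/10$ and $(1+\eta)/10$. In particular $\calB_{k+1}\subset U_k$.

For a constant $\omega>0$, define
\[
 f_k=\omega p^{-k}e^{-\sqrt2z}\one_{\calB_k},\qquad b_k=\omega p^{-k-1}e^{-\sqrt2h_k}.
\]
By \eqref{eq:gain} and \eqref{eq:increments}, the sequence $t_kb_k$ is non-increasing. We choose $\omega$ so that $2t_0b_0=1$. Then $2t_kb_k\leq1$ and $f_k\leq b_k\leq1$ for all $k$. Formula \eqref{eq:one} reads
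\[
 Q_s^{U_k}f_{k+1}(x)=\omega p^{-k-1}e^{-\sqrt2z}\,\P_x\big(B_s\in\calB_{k+1},\ \tau_{U_k}>s\big).
\]
This is at most $b_k$ on $U_k$, for every $s$. For $s=t_k$ and $x\in\calB_k$, it is at least $2f_k(x)$, by Lemma~\ref{lem:crossing} and Brownian scaling. Lemma~\ref{lem:onestep} now gives
\begin{equation}\label{eq:recursion}
 1-\E_x\prod_{j\in\calN^{U_k}_{t_k}}\big(1-f_{k+1}(X_{t_k}(j))\big)\geq f_k(x),\qquad x\in\calB_k .
\end{equation}

Fix $n$. For $k\leq n$, let $q_k(x)$ be the probability under $\P_x$ that the process killed outside $D_g$ is alive at time $t_k+\dots+t_{n-1}$. We have $q_n=\one_{D_g}\geq f_n$. If $q_{k+1}\geq f_{k+1}$, then the branching property at time $t_k$ and \eqref{eq:recursion} give $q_k\geq f_k$. Hence $q_0\geq f_0$ for every $n$. Letting $n\to\infty$, we obtain $u\geq f_0>0$ on $\calB_0$.
\end{proof}

\end{document}
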